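\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\Si}{\mathbin{\mathcal{S}}}
\newcommand{\ox}{\mathsf{x}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\PSpace}{\textsc{PSpace}}

\title{Monodic temporal logics over the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the monodic fragments of first-order temporal logic with `until' and `since' over the real line, with arbitrary first-order domains. Their decidability was left open by Hodkinson, Wolter and Zakharyaschev in 2000. We show that such a fragment is decidable whenever its first-order part is, and that the one-variable, two-variable and monadic fragments are \ExpSpace-complete. The same bound follows over the rationals and over arbitrary linear orders.
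\end{abstract}

\section{Introduction}

First-order temporal logic describes individuals whose properties change over time. In general it is highly undecidable. Hodkinson, Wolter and Zakharyaschev~\cite{HWZ} found a restriction that restores decidability: a formula is \emph{monodic} if its temporal operators are applied only to subformulas with at most one free variable. They proved that a monodic fragment with a decidable first-order part is decidable over $\mathbb N$, $\mathbb Z$, $\mathbb Q$ and every first-order definable class of linear orders. Over the real line they obtained decidability for models with finitely many individuals, and left the case of arbitrary domains open (see also~\cite{GKWZ}).

Two examples show what is special about this case. Write $\alpha\U\beta$ for `$\alpha$ until $\beta$', $\alpha\Si\beta$ for `$\alpha$ since $\beta$', and $\boxplus\alpha$ for `$\alpha$ at all times'. The sentence
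\[
\boxplus\exists\ox\,\bigl(P(\ox)\land\neg(\top\U P(\ox))\land\neg(\top\Si P(\ox))\bigr)
\]
gives each moment an individual of its own. Over $\R$ it therefore needs an uncountable domain. Next, take the conjunction of
\begin{gather*}
\boxplus\exists\ox\,K(\ox),\qquad
\boxplus\forall\ox\,\bigl(K(\ox)\leftrightarrow\neg((\neg K(\ox)\U\top)\land(\neg K(\ox)\Si\top))\bigr),\\
\forall\ox\,\bigl(\boxplus(K(\ox)\to p)\lor\boxplus(K(\ox)\to\neg p)\bigr),\qquad
\boxplus\neg\bigl((p\U\top)\lor(\neg p\U\top)\bigr).
\end{gather*}
It says that $p$ and $\neg p$ are both dense, and that every moment lies in a perfect set on which $p$ is constant. It is satisfiable, but $p$ and $\neg p$ must both be uncountable in every interval. The `shuffles' that suffice for propositional temporal logic~\cite{BG,Reynolds} give one and the same label to all but countably many points, so they do not produce such models. Nor can one pass to the monadic second-order theory of the flow, as is done in~\cite{HWZ} for countable flows: for $\R$ that theory is undecidable~\cite{Shelah,GS}.

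Our algorithm resembles the analysis of connectedness by Kontchakov, Pratt-Hartmann, Wolter and Zakharyaschev~\cite{KPWZ}. They replace a space by a finite graph of types, in which connectedness becomes the existence of a path. Such a path may be very long, but one can search for it in little space, calling a subroutine to justify each step. They also show where this method ends: if paths can demand further paths, with no bound on the nesting, then they simulate alternation.

Our search takes place one exponential higher. The vertices are sets of types, and an interval of time is a path. Limit points and dense stretches of time are steps which must be justified by further paths. Two new ingredients are needed. The first is a labelling of the line that accommodates the histories of uncountably many individuals at once; it takes the place of the shuffle. The second is a proof that the nesting of paths can be kept polynomial in the number of types.

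The result is an algorithm that runs in exponential space, given a test for the first-order part. It follows that the one-variable, two-variable and monadic monodic fragments are \ExpSpace-complete over $\R$, and that the guarded one is \TwoExp-complete. As far as we know, none of them was known to be decidable. The \ExpSpace{} bound was known over $\mathbb N$~\cite{HKKWZ}. Hodkinson~\cite{Hodkinson} proved \TwoExp-completeness of the guarded fragments over $\mathbb Q$, over all linear orders, and over $\R$ with finite domains. Our \ExpSpace{} bound transfers to the first two of these settings, where we know of no earlier bound below \TwoExp.

Section~\ref{sec:back} defines the logics. Section~\ref{sec:runs} uses the connectedness of $\R$ to reduce truth to local conditions. Section~\ref{sec:patterns} gives three rules for building models, and Section~\ref{sec:compl} proves the upper bounds. Section~\ref{sec:spatial} treats a first-order extension of the spatial logics of~\cite{KPWZ}, and shows that connectedness alone already gives the matching lower bound.

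\section{Background: monodic temporal logics}\label{sec:back}

Formulas are built from predicate symbols, variables and constants using the Booleans, the quantifiers and the binary operators $\U$ and $\Si$. There is no equality and there are no function symbols. A \emph{model} over a strict linear order consists of a non-empty domain and, for each moment, a first-order structure on that domain. Constants have the same value at all moments. The formula $\alpha\U\beta$ holds at $x$ if there is $y>x$ such that $\beta$ holds at $y$ and $\alpha$ holds throughout $(x,y)$. The operator $\Si$ is its mirror image. A formula is \emph{monodic} if each subformula $\alpha\U\beta$ or $\alpha\Si\beta$ has at most one free variable.

Fix a monodic sentence $\varphi$. Let $\Phi_0$ consist of its subformulas with at most one free variable, renamed to a fixed variable $\ox$, and their negations. We identify $\neg\neg\psi$ with $\psi$. Obtain $\Phi$ from $\Phi_0$ by adding a formal copy $\psi^c$ of each $\psi\in\Phi_0$, for each constant $c$ of $\varphi$. We regard $(\neg\psi)^c$ as $\neg\psi^c$ and $(\alpha\U\beta)^c$ as $\alpha^c\U\beta^c$, and similarly for $\Si$. Thus $|\Phi|=O(|\varphi|^2)$.

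Let $\bar\psi$ be the first-order formula obtained from $\psi$ by replacing each outermost temporal subformula $\theta$ with a new atom $P_\theta$, whose argument is the free variable of $\theta$, if there is one. The \emph{type} of an element $d$ of a first-order structure is
\[
\{\psi\in\Phi_0\mid \bar\psi(d)\text{ holds}\}\cup\{\psi^c\mid\bar\psi(c)\text{ holds}\}.
\]
A \emph{state} is the set of types of all elements of some structure. These are the realizable state candidates of~\cite{HWZ}. \emph{State recognition} is the problem of deciding, given $\varphi$ and a family of subsets of $\Phi$, whether that family is a state. It is a purely first-order problem, and it is what we mean by the first-order part of a fragment.

\paragraph{The one-variable, two-variable and monadic fragments:}
These consist of the monodic sentences with one variable, with two variables, and with at most unary predicates, respectively. For each of them, states can be recognized in space exponential in $|\varphi|$. Satisfiability is \ExpSpace-hard over every class of flows containing one with an infinite ascending sequence~\cite{HKKWZ}.

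\paragraph{The guarded fragment:}
Here all quantifiers are relativized to atoms, as in the guarded fragment of first-order logic. States can be recognized in time doubly exponential in $|\varphi|$~\cite{HKKWZ,Hodkinson}. Satisfiability is \TwoExp-hard even without temporal operators~\cite{Graedel}.

\paragraph{The propositional fragment:}
We use the following result as a subroutine.

\begin{theorem}[\cite{Reynolds}]\label{thm:rey}
Satisfiability of propositional formulas with $\U$ and $\Si$ over $(\R,<)$ is in \PSpace.
\end{theorem}

\section{Runs over the real line}\label{sec:runs}

We identify $\R$ with $(0,1)$ and attach two endpoints. They carry two new types, $\vdash$ and $\dashv$, which contain no formulas. Put $T=2^\Phi\cup\{\vdash,\dashv\}$, and count $\{\vdash\}$ and $\{\dashv\}$ as states.

Let $r$ assign sets of formulas to the points of an interval. Its \emph{right germ} at $x$ is the set of formulas that belong to $r(y)$ for points $y>x$ arbitrarily close to $x$. The \emph{left germ} is defined symmetrically. A formula $\psi$ \emph{occurs} in $B\subseteq\Phi$ if $\psi\in B$, and \emph{persists} in $B$ if $\neg\psi\notin B$. A type $t$ \emph{continues} $\theta=\alpha\U\beta$ if $\beta\in t$ or $\alpha,\theta\in t$.

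Consider the following conditions on a type $t$, a left germ $B^-$ and a right germ $B^+$, for all $\theta=\alpha\U\beta$ in $\Phi$:
\begin{itemize}
\item[(U1)] if $\theta\in t$, then $\alpha$ and $\theta$ persist in $B^+$;
\item[(U2)] if $\alpha$ persists and $\theta$ occurs in $B^+$, then $\theta\in t$;
\item[(U3)] if $\alpha$ persists in $B^-$ and $t$ continues $\theta$, then $\theta$ persists in $B^-$;
\item[(U4)] if $\alpha$ and $\theta$ persist in $B^-$ and $\beta$ does not occur in it, then $t$ continues $\theta$.
\end{itemize}
Let (S1)--(S4) be their mirror images. We write $\Right(t,B^+)$ if $t\neq{\dashv}$, (S3) and (S4) hold, and (U1) and (U2) hold unless $t={\vdash}$. The condition $\Left(B^-,t)$ is the mirror image. Conditions of this kind are familiar from automata on linear orders~\cite{Cristau}.

A \emph{word} is a map $w$ from a non-degenerate compact interval to the set of states. A \emph{run} on $w$ is a function $r$ with $r(x)\in w(x)$ that satisfies $\Right$ at every point but the last, and $\Left$ at every point but the first. In particular, $\vdash$ and $\dashv$ never occur at inner points of a run. Runs can be restricted to subintervals, and concatenated at a point where they agree.

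A word is \emph{trim} if, for every $x$ and every $t\in w(x)$, some run has $r(x)=t$. Restrictions and finite concatenations of trim words are trim.

\begin{lemma}\label{lem:run}
Let $r$ be a run on $[0,1]$ from $\vdash$ to $\dashv$, let $0<x<1$, and let $\theta=\alpha\U\beta$ be in $\Phi$. Then $\theta\in r(x)$ iff there is $y\in(x,1)$ such that $\beta\in r(y)$ and $\alpha\in r(z)$ for all $z\in(x,y)$. The mirror statement holds for $\Si$.
\end{lemma}
\begin{proof}
Suppose $y$ is given. By (U3), $\theta$ holds throughout some interval $(z,y)$ with $x\le z<y$. Take the least such $z$. By (U2), $\theta\in r(z)$. If $z>x$, then $r(z)$ continues $\theta$, and (U3) contradicts the choice of $z$. So $z=x$.

Conversely, let $\theta\in r(x)$. By (U1), there is a greatest $y\in(x,1]$ such that $\alpha$ and $\theta$ hold throughout $(x,y)$. If $\beta$ holds somewhere in $(x,y)$, we are done. Otherwise $r(y)$ continues $\theta$ by (U4), and so $y<1$. By (U1) and the choice of $y$, we cannot have $\alpha,\theta\in r(y)$. Hence $\beta\in r(y)$.
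\end{proof}

The next lemma is the quasimodel theorem of~\cite{HWZ} in our notation.

\begin{lemma}\label{lem:quasi}
The sentence $\varphi$ is satisfiable over $\R$ iff there is a trim word $w$ on $[0,1]$ with $w(0)=\{\vdash\}$ and $w(1)=\{\dashv\}$ in which some type contains $\varphi$.
\end{lemma}
\begin{proof}
Given a model over $(0,1)$, interpret each $P_\theta$ as $\theta$, and let $w(x)$ be the set of types realized at $x$. The types of any one individual, together with $\vdash$ and $\dashv$, form a run. So $w$ is trim.

Conversely, let $\mathcal R$ be the set of runs on $w$ and let $\nu\ge|\mathcal R|$ be an infinite cardinal. For $0<x<1$, choose a countable structure with state $w(x)$. Since there is no equality, we may duplicate its elements so that each type is realized exactly $\nu$ times and distinct constants have distinct values. Let $r_c(x)$ be the type of the constant $c$, and put $r_c(0)={\vdash}$, $r_c(1)={\dashv}$. For any run $r$ and constant $c'$, we have $\psi\in r_c(x)$ iff $\psi^c\in r(x)$, and $\psi^{c'}\in r_c(x)$ iff $\psi^{c'}\in r(x)$. So $r_c$ is a run.

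Fix distinct $i_c<\nu$. As $w$ is trim, we can transport the structure at $x$ to the domain $\mathcal R\times\nu$ so that $(r,i)$ has type $r(x)$ and $c$ denotes $(r_c,i_c)$. By induction, every subformula $\psi$ of $\varphi$ is then equivalent to $\bar\psi$ at every moment. The temporal steps are given by Lemma~\ref{lem:run}.
\end{proof}

\section{Patterns and mixtures}\label{sec:patterns}

A \emph{link} is a triple $(t,B,t')$ with $t,t'\in T$ and $B\subseteq\Phi$. Let $N=2^{O(|\Phi|)}$ be the number of links. The link of a run $r$ on $[x,y]$ is $(r(x),\bigcup_z r(z),r(y))$. A \emph{pattern} is a set $R$ of links. We denote the sets of its first and last components by $\dom R$ and $\ran R$. Patterns form a finite semigroup under
\[
RR'=\{(t,B\cup B',t'')\mid (t,B,t')\in R,\ (t',B',t'')\in R'\}.
\]
For a state $Q$, put $1_Q=\{(t,t,t)\mid t\in Q\}$.

Given a word $w$, the \emph{value} $\val[x,y]$ is the set of links of all runs on $[x,y]$, and $\val[x,x]=1_{w(x)}$. Clearly $\val[x,z]=\val[x,y]\val[y,z]$ for $x\le y\le z$. If $w$ is trim, then $\val[x,y]$ has domain $w(x)$ and range $w(y)$. A pattern $R$ is \emph{realizable} if there is a trim word from the state $\dom R$ to the state $\ran R$ whose value includes $R$.

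Let $\Pi(R_1,R_2,\dots;Q)$ consist of the links $(t_0,\,t\cup\bigcup_iB_i,\,t)$ such that $(t_{i-1},B_i,t_i)\in R_i$ for all $i\geq 1$, $t\in Q$, and $\Left(\limsup_iB_i,t)$. This pattern does not change if consecutive factors are multiplied together in finite groups. If $x_0<x_1<\cdots$ converges to $z$, then
\begin{equation}\label{eq:omega}
\val[x_0,z]=\Pi(\val[x_0,x_1],\val[x_1,x_2],\dots;w(z)).
\end{equation}
Our first two rules for deriving patterns are as follows.
\begin{itemize}
\item[(P)] From $R$ and $R'$ with $\ran R=\dom R'$, derive $RR'$.
\item[(L)] From $E$ with $\dom E=\ran E$, derive $R=\Pi(E,E,\dots;Q)$, provided that $Q$ is a state, $\dom R=\dom E$ and $\ran R=Q$. The mirror image of this rule is also allowed.
\end{itemize}

\begin{lemma}\label{lem:PL}
Rules \textup{(P)} and \textup{(L)} preserve realizability.
\end{lemma}
\begin{proof}
For (P), concatenate the two words. For (L), concatenate $\omega$ copies of a word realizing $E$, and put $Q$ at the limit. By~\eqref{eq:omega}, the value includes $R$. A type in the $i$th copy lies on a run through the first $i$ copies. That run ends in $\dom R$, so a link of $R$ continues it to the limit. Every type in $Q$ is reached because $\ran R=Q$.
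\end{proof}

The third rule deals with dense arrangements of words. A \emph{kind} is either a \emph{thin} kind $1_Q$, for a state $Q$, or a pattern tagged as \emph{fat}. Let $P$ be a finite set of kinds. A \emph{$P$-mixture} is a map $\kappa$ from an open interval $(u,v)$ to $P$ such that every kind in $P$ is dense and only countably many points are fat.

A \emph{marking} of $\kappa$ assigns a link $\lambda(x)$ to each $x\in[u,v]$, subject to three conditions:
\begin{itemize}
\item $\lambda(x)\in\kappa(x)$ at inner points;
\item $\lambda(u)=(t,t,t)$ and $\lambda(v)=(t',t',t')$ for some $t,t'\in T$;
\item if $\lambda(x)=(s,B,s')$, then $\Left(B^-,s)$ for $x>u$ and $\Right(s',B^+)$ for $x<v$, where the germs at $x$ are formed from the middle components of $\lambda$.
\end{itemize}
The link of this marking is $(t,B,t')$, where $B$ is the union of all middle components. Let $\Mix(P)$ be the set of links of all markings of all $P$-mixtures.

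If we blow up each fat point of $[u,v]$ to a closed interval, we again obtain a compact real interval, since there are only countably many such points. Conversely, collapsing the blocks of a non-trivial partition of a compact interval into closed intervals gives a compact real interval. The germ of a run just outside a block equals the germ of its links at the collapsed point. So runs project to markings, and a marking lifts to a run as soon as each of its links is the link of a run on the corresponding block.

\begin{lemma}\label{lem:small}
Every $P$ has a subset $P'$ with $|P'|\le2N$ and $\Mix(P)\subseteq\Mix(P')$.
\end{lemma}
\begin{proof}
For each link, keep one thin kind and one fat kind containing it, where these exist. In a marked $P$-mixture, relabel each point whose kind was discarded with a retained kind of the same sort that contains its link. The retained kinds remain dense.
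\end{proof}

Different links of $\Mix(P)$ may come from different mixtures. We now show that one mixture serves for all of them, between any two of its points.

\begin{lemma}\label{lem:univ}
If $\Mix(P)\ne\emptyset$, then there is a $P$-mixture $\kappa$ on $(0,1)$ such that, for all $0\le u<v\le1$, every link in $\Mix(P)$ is the link of a marking of $\kappa|_{(u,v)}$.
\end{lemma}
\begin{proof}
For each $m\in\Mix(P)$, fix a mixture $\kappa_m$ on $(0,1)$ and a marking $\lambda_m$ with link $m$. Call an open interval \emph{homogeneous} if every pair $(\kappa_m(x),\lambda_m(x))$ that appears in it is dense in it. Every interval contains a homogeneous one: take a subinterval with the fewest pairs. Overlapping homogeneous intervals have the same pairs. So the set $K_m$ of points that lie in no homogeneous interval is closed and nowhere dense in $(0,1)$, and each component of its complement is homogeneous.

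Choose an increasing sequence $(c_i)_{i\in\mathbb Z}$ outside $K_m$ that tends to $0$ and to $1$. Call the compact set $K_m\cap[c_i,c_{i+1}]$, labelled by $\kappa_m$, the $i$th \emph{piece} of $m$. A single point of any kind in $P$ also counts as a piece. There are countably many pieces.

Enumerate all pairs consisting of a piece and a rational subinterval of $(0,1)$. For each pair in turn, place an increasing affine copy of the piece inside the interval, disjoint from the copies placed before. This is possible because finitely many compact nowhere dense sets leave a subinterval free. Give all remaining points one thin kind; $P$ has such a kind, since there is a $P$-mixture. Each piece has only countably many fat points, so the result is a $P$-mixture $\kappa$.

Now fix $u<v$ and $m$. Divide $(u,v)$ into consecutive intervals indexed by $\mathbb Z$, and choose a copy of the $i$th piece of $m$ in the interior of the $i$th interval. There is an increasing homeomorphism $h\colon[0,1]\to[u,v]$ that takes each piece to its chosen copy and preserves its labels. Put $\lambda(h(x))=\lambda_m(x)$ for $x\in K_m\cup\{0,1\}$.

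Let $G$ be a component of $(0,1)\setminus K_m$. Every kind is dense both in $G$ and in $h(G)$. A dense subset of an interval can be split into any finite number of dense subsets. So we can define $\lambda$ on $h(G)$ in such a way that the pairs appearing in $h(G)$ are exactly those appearing in $G$, and each of them is dense.

Every open interval $J$ now carries the same links under $\lambda_m$ as $h(J)$ does under $\lambda$. Hence the germs at $x$ and at $h(x)$ agree, for all $x$. For $x\in K_m\cup\{0,1\}$, the local conditions at $h(x)$ are therefore inherited from $x$. At points of $G$ and $h(G)$ all germs equal one fixed set, and every link appearing in $G$ satisfies both local conditions with respect to that set. So $\lambda$ is a marking, and its link is $m$.
\end{proof}

\begin{itemize}
\item[(M)] Let $|P|\le2N$, and let $R\subseteq\Mix(P)$ be such that $\dom R$ and $\ran R$ are states. Suppose that, for each $p\in P$, every type in $\dom p$ is reached from $\dom R$ by a link in $\Mix(P)$, and every type in $\ran p$ reaches $\ran R$ by a link in $\Mix(P)$. From the fat members of $P$, derive $R$.
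\end{itemize}

\begin{lemma}\label{lem:M}
Rule \textup{(M)} preserves realizability.
\end{lemma}
\begin{proof}
Take the mixture of Lemma~\ref{lem:univ}. Replace each thin point $1_Q$ by $Q$, and each fat point by a word realizing its kind. Put $\dom R$ and $\ran R$ at the ends. Markings lift to runs, so the value includes $R$.

Types at the two ends lie on runs by the definition of $\dom R$ and $\ran R$. Any other type lies on a run across its own block, say of kind $p$, which leads from $\dom p$ to $\ran p$. By the assumption in (M) and Lemma~\ref{lem:univ}, this run extends to both ends of the word.
\end{proof}

Put $D_0=\emptyset$. Let $D_{\ell+1}$ be the closure under (P) of $D_\ell$ together with all patterns derived by one application of (L) or (M) with premises in $D_\ell$. Rule (M) needs no premises when all kinds are thin. By Lemmas~\ref{lem:PL} and~\ref{lem:M}, every member of every $D_\ell$ is realizable.

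\section{Computational complexity}\label{sec:compl}

Membership in $D_{\ell+1}$ is a search for a path whose steps call on $D_\ell$. Our main task is to bound the number of levels that are needed.

For this we use a measure on idempotent patterns. The existence of a measure of polynomial range is essentially Jecker's bound on chains of regular $\mathcal D$-classes of Boolean matrices~\cite{Jecker}. We include a short proof of a cruder bound. Put $n=|T|\cdot2^{|\Phi|}$, and write $a^\pi$ for the idempotent power of $a$.

\begin{lemma}\label{lem:mu}
There is a map $\mu$ from idempotent patterns to $\{0,\dots,3n^3\}$ such that, for all patterns $a,b$ and idempotent patterns $e,f,g$:
\begin{itemize}
\item[\textup{(i)}] $\mu((ab)^\pi)=\mu((ba)^\pi)$;
\item[\textup{(ii)}] if $g=fg=gf$, then $\mu(g)\ge\mu(f)$, with equality only if $g=f$;
\item[\textup{(iii)}] if $e=afb$, then $\mu(e)\ge\mu(f)$.
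\end{itemize}
\end{lemma}
\begin{proof}
Let a pattern $R$ relate $(t,C)$ to $(t',C\cup B)$ whenever $(t,B,t')\in R$. This embeds the semigroup of patterns in that of binary relations on the $n$-element set $T\times2^\Phi$. So we may work with relations.

For an idempotent $e$, put $Z_e=\{x\mid x\,e\,x\}$. A sufficiently long $e$-path repeats an inner point, so $e=e\,\id_{Z_e}\,e$. On $Z_e$, the relation $e$ is a preorder. Let $c(e)$ be the number of its equivalence classes and $o(e)$ the number of related ordered pairs of classes. Put
\[
\mu(e)=(n-c(e))(n^2+1)+o(e).
\]

(i) Choose $k$ such that $e=(ab)^k$ and $e'=(ba)^k$ are idempotent. For $p=(ab)^ka$ and $q=b(ab)^{2k-1}$, we have $pq=e$ and $qp=e'$. For each $x\in Z_e$, choose $x'$ with $x\,p\,x'$ and $x'\,q\,x$. Since $qep=e'$ and $pe'q=e$, we have $x\,e\,y$ iff $x'\,e'\,y'$, for all $x,y\in Z_e$. So the poset of $e$-classes embeds in that of $e'$-classes. By symmetry, the two are isomorphic.

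(ii) Write $Z=Z_f$. We have $g=gfg=g\,\id_Z\,g$, so every $g$-class contains a point of $Z$. As $g=fg=gf$, it contains the whole $f$-class of that point. Thus $c(g)\le c(f)$, and if the inequality is strict then $\mu(g)>\mu(f)$.

Otherwise, inclusion is a bijection between $f$-classes and $g$-classes. Then $z\,g\,z$ for all $z\in Z$, so $z\,f\,z'$ implies $z\,g\,z'$. Hence $o(g)\ge o(f)$. If these numbers are equal, then $f$ and $g$ agree on $Z$, and
\[
g=fgf=f\,\id_Z\,g\,\id_Z\,f=f\,\id_Z\,f\,\id_Z\,f=f.
\]

(iii) Two applications of (i) give $\mu(e)=\mu((fbaf)^\pi)$. Now use (ii).
\end{proof}

Fix a trim word $w$. A \emph{loop} is a non-degenerate interval $[u,v]$ such that $w(u)=w(v)$ and $\val[u,v]$ is idempotent. Its \emph{measure} is $\mu(\val[u,v])$. By Ramsey's theorem, every strictly monotone sequence of points has a subsequence in which any two terms bound a loop, always with the same value. We call this a \emph{Ramsey sequence}.

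The \emph{rank} of an interval is the largest measure of a loop inside it, or $-1$ if the interval is degenerate. By Lemma~\ref{lem:mu}(iii), the rank of a loop is its measure.

The next lemma lets us justify a limit by a loop other than the one that approaches it. It is a form of the conjugacy of linked pairs in $\omega$-semigroups~\cite{PP}; see~\cite{CCP} for related arguments on countable orders.

\begin{lemma}\label{lem:law}
Let $[u,v]$ be a loop with value $f$. Let $v\le x_1<x_2<\cdots$ be a Ramsey sequence with value $e$ and limit $z$. Suppose that $[u,x_2]$ lies in a loop with value $h$, and that $\mu(f)=\mu(e)=\mu(h)$. Then $\val[u,z]=\Pi(f,f,\dots;w(z))$. The mirror statement also holds.
\end{lemma}
\begin{proof}
Put $s=\val[u,x_2]$. Then $fs=s=se$, and $h=asd$ for some patterns $a,d$.

The idempotent $g=(edas)^\pi$ satisfies $g=eg=ge$. As $(as)(ed)=h$, Lemma~\ref{lem:mu}(i) gives $\mu(g)=\mu(h)=\mu(e)$. So $g=e$, and therefore $e=cs=(cf)s$ for some pattern $c$.

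Likewise, $g'=(scf)^\pi$ satisfies $g'=fg'=g'f$ and $\mu(g')=\mu(e)=\mu(f)$. So $g'=f$. By~\eqref{eq:omega} and regrouping, with $Q=w(z)$,
\[
\val[u,z]=\Pi(s,e,e,\dots;Q)=\Pi(scf,scf,\dots;Q)=\Pi(f,f,\dots;Q).\qedhere
\]
\end{proof}

Call an interval \emph{$\ell$-good} if the values of all its non-degenerate compact subintervals belong to $D_\ell$. Write $x\sim_\ell y$ if the closed interval between $x$ and $y$ is $\ell$-good. Since $D_\ell$ is closed under (P), this is an equivalence relation with convex classes. The following lemma adapts the condensation argument of~\cite{LL,BG} to our rules.

\begin{lemma}\label{lem:cond}
Suppose that a compact interval is partitioned into at least two closed, $j$-good intervals, called blocks. Then some $(j+1)$-good interval meets more than one block.
\end{lemma}
\begin{proof}
The interval is connected, so between any two blocks there is a third. Take the kind of a block to be its value, tagged as thin or fat according to whether the block is degenerate. Choose two blocks such that the set $P$ of kinds strictly between them is minimal. Let $J$ be the interval they span, and take $P'\subseteq P$ from Lemma~\ref{lem:small}.

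Let $x<y$ in $J$ be the right end of one block and the left end of another. By minimality, the blocks in $(x,y)$ collapse to a $P$-mixture. Hence
\[
\val[x,y]\subseteq\Mix(P)\subseteq\Mix(P').
\]
Each $p\in P'$ is the kind of some block $[u,v]$ in $(x,y)$. The same inclusion holds for $\val[x,u]$ and $\val[v,y]$. As $w$ is trim, these two patterns supply the links required by (M). So $\val[x,y]\in D_{j+1}$.

Any other subinterval of $J$ lies in a single block, or consists of such an interval $[x,y]$ and parts of two blocks. By (P), $J$ is $(j+1)$-good.
\end{proof}

\begin{theorem}\label{thm:depth}
The value of every trim word belongs to $D_{6n^3+2}$.
\end{theorem}
\begin{proof}
We show by induction on $k\ge 0$ that every compact interval of rank $k$ is $(2k+2)$-good. Put $j=2k$, so that intervals of rank less than $k$ are $j$-good. Let $I$ have rank $k$.

\smallskip\noindent
\emph{Step 1: $I$ contains a loop of measure $k$ whose value is in $D_{j+1}$.}
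Suppose not, and consider the classes of $\sim_{j+1}$ on $I$. No class contains a loop of measure $k$, so every class is $j$-good.

Each class is closed. For let $z$ be the supremum of a non-degenerate class, and take a Ramsey sequence $(x_i)$ in the class that increases to $z$. Its value is in $D_j$. By~\eqref{eq:omega} and (L), $\val[x_i,z]\in D_{j+1}$ for all $i$. By (P), $z$ belongs to the class. The infimum is treated symmetrically.

Lemma~\ref{lem:cond} now shows that there is only one class. So $I$ contains no loop of measure $k$, which is a contradiction.

\smallskip\noindent
\emph{Step 2: the classes of $\sim_{j+2}$ on $I$ are closed.}
Take $z$ and $(x_i)$ as before, now for a class of $\sim_{j+2}$, and let $e$ be the value of the sequence. If $\mu(e)<k$, then $e\in D_j$, and we argue as in Step~1.

If $\mu(e)=k$, apply Step~1 to $[x_i,x_{i+1}]$. It contains a loop $[u,v]$ of measure $k$ with a value $f\in D_{j+1}$. Apply Lemma~\ref{lem:law} to this loop, the sequence $x_{i+1},x_{i+2},\dots$ and the enclosing loop $[x_i,x_{i+2}]$. We obtain $\val[u,z]=\Pi(f,f,\dots;w(z))$, which is in $D_{j+2}$ by (L). The point $u$ can be taken arbitrarily close to $z$, so $z$ belongs to the class.

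\smallskip\noindent
\emph{Step 3: $\sim_{j+2}$ has only one class on $I$.}
Suppose there are several. By Step~2, they are densely ordered. Between any two of them there is a class of rank $k$. Otherwise, the classes in between would be $j$-good, and Lemma~\ref{lem:cond} would merge some of them.

By Ramsey's theorem, there is a loop $L\subseteq I$ whose ends lie in different classes. It contains a class of rank $k$, so its measure is $k$. Let $x<y$ in $L$ be the right end of one class and the left end of another. By Step~1, applied to a class of rank $k$ between them, there is a loop $[u,v]\subseteq(x,y)$ of measure $k$ with a value $f\in D_{j+1}$.

Take a Ramsey sequence in $(v,y)$ that increases to $y$ and whose terms lie in different classes. Its value also has measure $k$. Lemma~\ref{lem:law}, with the enclosing loop $L$, and rule (L) give $\val[u,y]\in D_{j+2}$. Symmetrically, $\val[x,v]\in D_{j+2}$. Since $w(u)=w(v)$ and $f=ff$, rule (P) yields
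\[
\val[x,y]=\val[x,u]\,f\,f\,\val[v,y]=\val[x,v]\,\val[u,y]\in D_{j+2}.
\]
As in Lemma~\ref{lem:cond}, it follows that $L$ is $(j+2)$-good. This contradicts the choice of $L$.
\end{proof}

It remains to check that the rules themselves can be applied in little space.

\begin{lemma}\label{lem:compute}
The patterns $\Pi(E,E,\dots;Q)$ and $\Mix(P)$, for $|P|\le2N$, can be computed in space polynomial in $N$.
\end{lemma}
\begin{proof}
Let $E^+=\bigcup_{i\ge1}E^i$. An infinite chain of links visits some type infinitely often. So $\Pi(E,E,\dots;Q)$ consists of the links $(t_0,B\cup B'\cup t,t)$ such that $t\in Q$, $\Left(B',t)$, and $(t_0,B,t_1),(t_1,B',t_1)\in E^+$ for some $t_1$. This can be checked directly.

To test whether $m\in\Mix(P)$, blow up the fat points. We then seek a compact interval partitioned into closed blocks. Each block carries a link, and each inner block also carries a kind containing that link. The non-degenerate blocks must be exactly those of fat kind, and their countability is then automatic.

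We describe this by a propositional formula. It has a variable for each kind and each link, and variables marking the interval and the two ends of each block. The partition is described by the following statement and its mirror image: every point which is not a right end is followed by a right end, up to and including which the kind and link stay constant and no left end appears.

Let $p_\psi$ be the disjunction of the links whose middle component contains $\psi$. At the right end of a block, $\psi$ belongs to the right germ iff $\neg(\neg p_\psi\U\top)$ holds. The same construction expresses that every kind accumulates there, which gives density. Left germs are treated symmetrically. The conditions $\Left$ and $\Right$ are Boolean combinations of such formulas, and the link of the marking is specified using $\boxplus$. The whole formula has size polynomial in $N$, and Theorem~\ref{thm:rey} applies.
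\end{proof}

\begin{theorem}\label{thm:main}
Satisfiability of monodic sentences over $(\R,<)$, with arbitrary domains, can be decided in exponential space using an oracle for state recognition. In particular, it is decidable for every monodic fragment in which state recognition is decidable.
\end{theorem}
\begin{proof}
We claim that $\varphi$ is satisfiable iff there are $R,R'\in D_{6n^3+2}$ such that $\dom R=\{\vdash\}$, $\ran R'=\{\dashv\}$, and $\ran R=\dom R'$ has a type containing $\varphi$. If $\varphi$ is satisfiable, cut the word of Lemma~\ref{lem:quasi} at a point where $\varphi$ holds and apply Theorem~\ref{thm:depth}. Conversely, such $R$ and $R'$ are realizable, and the concatenation of their words satisfies Lemma~\ref{lem:quasi}.

A pattern occupies $N$ bits. Call it a \emph{step} of level $\ell$ if it belongs to $D_\ell$, or follows from members of $D_\ell$ by one application of (L) or (M). To recognize a step, enumerate the possible $E$ and $Q$, or $P$. Then use Lemma~\ref{lem:compute}, the oracle, and recursive tests for $D_\ell$.

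Membership in $D_{\ell+1}$ is reachability from a step in the graph on patterns whose edges multiply by a step, as permitted by (P). By Savitch's theorem, this takes space polynomial in $N$, in addition to the space for one test for $D_\ell$. The recursion has depth $6n^3+2$. The total space is therefore $2^{O(|\Phi|)}$.
\end{proof}

\begin{corollary}\label{cor:R}
Over $(\R,<)$ with arbitrary domains, the one-variable, two-variable and monadic monodic fragments are \ExpSpace-complete, and the guarded monodic fragment is \TwoExp-complete.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with the bounds recalled in Section~\ref{sec:back}.
\end{proof}

\begin{corollary}\label{cor:Q}
The one-variable, two-variable and monadic monodic fragments are \ExpSpace-complete over $(\mathbb Q,<)$ and over the class of all strict linear orders.
\end{corollary}
\begin{proof}
The lower bounds are from~\cite{HKKWZ}. For the upper bounds, take a new propositional variable $g$. Obtain $\varphi^g$ by recursively replacing $\alpha\U\beta$ with $(g\to\alpha)\U(g\land\beta)$, and similarly for $\Si$. This does not leave the fragment.

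By the L\"owenheim--Skolem theorem, applied to models viewed as two-sorted structures, a satisfiable sentence has a model over a countable flow. Such a flow embeds in $\R$. Conversely, a model of $g\land\varphi^g$ over $\R$ restricts to a model of $\varphi$ on the moments where $g$ holds. So $\varphi$ is satisfiable over some linear order iff $g\land\varphi^g$ is satisfiable over $\R$.

For $\mathbb Q$, add the conjunct $\boxplus\neg(\neg g\U\top)$, which makes $g$ dense. A countable elementary submodel of the restriction then has a flow isomorphic to $\mathbb Q$.
\end{proof}

\section{Spatial logics with an object variable}\label{sec:spatial}

We now read $\R$ as a space rather than as time. Consider one-variable formulas with propositional variables, unary predicates, the interior operator $\Box$, the universal modality $\boxplus$, and a connectedness operator $c$. Under a given assignment, $c(\psi)$ holds iff the set of points satisfying $\psi$ is connected. This extends the logic $\mathcal S4_uc$ of~\cite{KPWZ} with quantification over objects. For example, $\forall\ox\,c(P(\ox))$ says that every object occupies a connected region.

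Without the object variable, satisfiability over $\R$ is \PSpace-complete~\cite{KPWZ}. The lower bound there uses three colours to give a direction to a connected space. The same device works here, with a whole tape at every point.

\begin{theorem}\label{thm:spatial}
Satisfiability of one-variable spatial formulas over $\R$ is \ExpSpace-complete. The lower bound holds without the operator $c$.
\end{theorem}
\begin{proof}
For the upper bound, translate $\Box\psi$ as $\psi\land(\psi\U\top)\land(\psi\Si\top)$ and $c(\psi)$ as $\boxplus\neg(\neg\psi\land(\top\U\psi)\land(\top\Si\psi))$. The number of distinct subformulas grows linearly. Every state is realized by a structure with one element of each type, so Theorem~\ref{thm:main} gives exponential space.

For the lower bound, let $M$ be a deterministic Turing machine that starts on a blank tape, writes its own input, and uses at most $2^k$ cells. We regard each halting configuration as its own successor. Then the property `$M$ accepts from this configuration' is the same for a configuration and its successor.

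Use tuples of propositional variables $q,h,\sigma$ for the control state, the $k$-bit head position and the scanned symbol. Use tuples of predicates $a(\ox)$ and $s(\ox)$ for the address and content of a cell. The tuples $q,h,\sigma,s$ have companions $q^+,h^+,\sigma^+,s^+$. Let $\mathit{at}(\ox)$ say that $a(\ox)=h$, and let $C(\alpha,\beta)$ abbreviate $\neg\Box\neg\alpha\land\neg\Box\neg\beta$. We require the following at every point and for every object.
\begin{enumerate}
\item Exactly one of $\eta_0,\eta_1,\eta_2$ holds. The triple $(q^+,h^+,\sigma^+)$ results from $(q,h,\sigma)$ by the instruction of $M$, with positions counted modulo $2^k$.
\item $\Box a_i(\ox)\lor\Box\neg a_i(\ox)$ holds for each address bit, and $\exists\ox\,\mathit{at}(\ox)$ holds.
\item If $\mathit{at}(\ox)$, then $s(\ox)=\sigma$ and $s^+(\ox)=\sigma^+$. Otherwise $s^+(\ox)=s(\ox)$.
\item For each bit $p$ of $q$, $h$ or $s(\ox)$, and each $j$ modulo $3$,
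\[
\neg C(\eta_j\land p,\ \eta_j\land\neg p),\quad
\neg C(\eta_j\land p^+,\ \eta_{j+1}\land\neg p),\quad
\neg C(\eta_j\land\neg p^+,\ \eta_{j+1}\land p).
\]
\end{enumerate}
We also require a point where $q$ is initial, $h=0$ and all objects are blank, and a point where $q$ is accepting. The formula has size polynomial in $k$ and $|M|$.

Take a model over $\R$. By item~2 and connectedness, every object has a constant address. Choose one object for each address in use, and treat the other cells as blank. Each point now carries a configuration, whose successor is described by the companion bits. Only finitely many objects were chosen. So, by item~4, each point has a neighbourhood in which any two configurations are equal or consecutive. The set of points from whose configuration $M$ accepts is thus open and closed. It is non-empty, so it is all of $\R$, and $M$ accepts.

Conversely, let $C_0,\dots,C_m$ be an accepting computation, and take the addresses as objects. Put $C_i$ and $\eta_{i\bmod3}$ on $[i,i+1)$, extending the first and last intervals to infinity. All requirements are satisfied.
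\end{proof}

\section{Conclusion}

We have shown that monodic first-order temporal logic over the real line is decidable whenever its first-order part is. For the standard fragments, the complexity is the same as over the natural numbers. Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
monodic fragment & $\mathbb N$ & $\mathbb Q$; all linear orders & $\R$\\\hline\hline
one-variable, two-variable, & \ExpSpace & \ExpSpace & \ExpSpace\\
monadic & \cite{HKKWZ} & Cor.~\ref{cor:Q} & Cor.~\ref{cor:R}\\\hline
guarded & \TwoExp & \TwoExp & \TwoExp\\
 & \cite{HKKWZ} & \cite{Hodkinson} & Cor.~\ref{cor:R}\\\hline
\end{tabular}
\caption{Complexity of satisfiability with arbitrary domains. All bounds are tight.}\label{tab}
\end{table}

Our proofs duplicate individuals and create new runs freely. They therefore do not cover equality, which the guarded fragments of~\cite{Hodkinson} allow, and they do not show whether the \ExpSpace{} bound over $\R$ also holds for finite domains.

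\end{document}
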